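\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{IntroProp}{Proposition~\ref{Prop:Functor}}
\newtheorem*{IntroThm}{Theorem~\ref{Thm:Main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\veer}{\mathsf{V}}
\newcommand{\cell}{\mathsf{c}}
\newcommand{\bx}{\mathsf{B}}
\newcommand{\core}{\mathsf{C}}
\newcommand{\from}{\colon}
\newcommand{\interior}{\operatorname{int}}

\title{From loom spaces to three-space by inflating rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

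\begin{document}

\begin{abstract}
Schleimer and Segerman proved that every loom space induces a canonical
locally veering triangulation, whose realisation is homeomorphic to $\RR^3$.
We give a short proof, starting from the axioms.
The points of the realisation correspond to the rectangles that touch a cusp,
and centre and aspect ratio are global coordinates on these.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

Veering triangulations first arose in Agol's work on pseudo-Anosov mapping
tori~\cite{Agol}.
Gu\'eritaud~\cite{Gueritaud} showed how to read them off from the two invariant
foliations: each maximal rectangle has a singularity on each of its sides, and
these four points span a tetrahedron.

Schleimer and Segerman~\cite{SS} isolated two axioms on a bifoliated plane
$\calL$ which allow this construction to be carried out, with no metric and no
group action.
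They call such a plane a \emph{loom space}.
Their main theorem is that the resulting triangulation $\veer(\calL)$ has
realisation $|\veer(\calL)|$ homeomorphic to $\RR^3$.
Our aim is to prove this by writing down a homeomorphism and its inverse.

\subsection{This paper}

In Section~\ref{Sec:Loom} we recall the axioms and choose flat coordinates on
$\calL$.
In these coordinates a rectangle is a euclidean box with at most four points,
its \emph{punctures}, missing from the boundary.
In Section~\ref{Sec:Push} we prove the \emph{pushing lemma}, which says when
the sides of a rectangle can be moved outwards.
In Section~\ref{Sec:Triangulation} we build $\veer(\calL)$ and recover the
following result of~\cite{SS}.

\begin{IntroProp}
For every loom space $\calL$, the complex $\veer(\calL)$ is a locally veering
ideal triangulation.
The assignment $\calL \mapsto \veer(\calL)$ is functorial.
\end{IntroProp}

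In Section~\ref{Sec:Inflation} we prove the main theorem.

\begin{IntroThm}
For every loom space $\calL$, the realisation $|\veer(\calL)|$ is homeomorphic
to $\calL \times (0, \infty)$, and hence to $\RR^3$.
\end{IntroThm}

Here is the idea.
A point of $|\veer(\calL)|$ is a weighted average of the barycentres of a chain
of simplices.
Replace each barycentre by the bounding box of the corresponding punctures, and
take the same average.
This gives a rectangle; we record its centre and its aspect ratio.
To go back, grow a rectangle with the given centre and aspect ratio until it
hits a puncture.
Then inflate it away from the bounding box of its punctures until it hits
another, and repeat.
The punctures found give the chain, and the inflation factors give the weights.
See Figure~\ref{Fig:Inflate}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.5]
\foreach \sh/\be/\bs/\bn/\ce/\cs/\cn in
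  {0/1.5/-0.5/1/0/0/0, 6/3/-1/2/2/0/2, 12/4/-2/2/4/-1/2, 18/4/-3/2/4/-3/2}{
  \begin{scope}[shift={(\sh,0)}]
    \fill[black!15] (0,\cs) rectangle (\ce,\cn);
    \draw[thick] (0,\bs) rectangle (\be,\bn);
    \fill (0,0) circle (5pt) (2,2) circle (5pt)
          (4,-1) circle (5pt) (1,-3) circle (5pt);
  \end{scope}}
\end{tikzpicture}
\caption{Three successive inflations, each by a factor of two.
The bounding box of the punctures met so far is shaded.
The first rectangle is the average of the four bounding boxes (the first of
which is a point) with weights $\frac12, \frac14, \frac18, \frac18$.}
\label{Fig:Inflate}
\end{figure}

\subsection{Related work}

The proof in~\cite{SS} begins with a theory of cusps and staircases, leading to
the \emph{astroid lemma}.
It then develops geodesics and convex hulls in $\calL$, shows by a layering
argument that the tetrahedra in suitable hulls form three-balls, and finishes
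with Brown's theorem on increasing unions of open cells~\cite{Brown}.

A second route is outlined at the start of~\cite[Section~6]{SS}.
There one chooses transverse measures and projects each tetrahedron linearly to
$\calL$.
One must then show that the projection is onto (using the astroid lemma), that
its fibres are lines, and that it is a bundle map.
Landry, Minsky, and Taylor~\cite[Proposition~5.11]{LMT} give an equivariant
argument of this kind for pseudo-Anosov flows.

We borrow the transverse measures from that outline, but use a different map.
The aspect ratio supplies the third coordinate, so there are no fibres to
analyse and no bundle to trivialise.
Nor do we need staircases, hulls, or Brown's theorem.
Beyond elementary topology, we quote only the classical fact that a transversal
to a foliation of the plane meets each leaf at most once.
Our homeomorphism depends on the measures.
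Thus, like the theorem of~\cite{SS} and unlike that of~\cite{LMT}, our result
makes no claim of equivariance.

Barthelm\'e, Fenley, and Mann~\cite{BFM} and Baik, Wu, and Zhao~\cite{BWZ}
build a different model of $\RR^3$ from a bifoliated plane, out of pairs of
points on a common leaf.

\subsection{Sources of the construction}

Growing a square until it hits one singularity after another is the first step
of Gu\'eritaud's argument~\cite[Section~2]{Gueritaud}.
He also uses the aspect ratio as the time parameter for a family of Delaunay
cellulations.
On edges, our map is essentially the lift of a diagonal to the height given by
its slope; see Tsang's account in~\cite[Section~1.2]{Tsang}.

The averaging of boxes comes from the theory of \emph{Scarf complexes}.
Under the map $(x, y) \mapsto (x, y, -x, -y)$, bounding boxes become
coordinatewise maxima in $\RR^4$.
Felsner~\cite{Felsner} studies the empty rectangles of a finite planar set by
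means of a Scarf complex.
B\'ar\'any, Howe, and Scarf~\cite{BHS} and B\'ar\'any, Scarf, and
Shallcross~\cite{BSS} show that the Scarf complexes of generic lattices are
euclidean spaces.
The closest precedent for our Proposition~\ref{Prop:Bijection} is due to Madden
and McGuire~\cite{MM}.
They use the barycentric subdivision of the Scarf complex of a generic antichain
in $\RR^n$ to triangulate its staircase surface.
Our contribution is to carry this idea over to loom spaces, where the
coordinates are only local and no discreteness of the cusps is given in advance.
We do not rely on any of these results.

\section{Loom spaces}
\label{Sec:Loom}

\subsection{Rectangles}

The definitions in this subsection are those of~\cite[Section~2]{SS}.
Let $\calL$ be a plane carrying two transverse non-singular foliations, which we
call \emph{horizontal} and \emph{vertical}.
A \emph{rectangle} is an open set $R \subset \calL$ admitting a homeomorphism
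$f_R \from (0,1)^2 \to R$ that takes horizontal and vertical segments into
horizontal and vertical leaves, respectively.
Transversality means that the rectangles cover $\calL$.
We orient the two foliations, towards the \emph{east} and the \emph{north}, and
take all maps $f_R$ to respect these orientations.

\begin{definition}
\label{Def:Types}
Suppose that $f_R$ extends to a homeomorphism from $[0,1]^2 - Z$ to the closure
$\overline{R}$.
We call the points of $Z$ \emph{missing}.
Then $R$ is
\begin{itemize}
\item a \emph{cusp rectangle} if $Z$ is a single corner,
\item an \emph{edge rectangle} if $Z$ is a pair of opposite corners,
\item a \emph{face rectangle} if $Z$ consists of a corner and one interior point
of each of the two sides not containing that corner, and
\item a \emph{tetrahedron rectangle} if $Z$ consists of one interior point of
each of the four sides.
\end{itemize}
Rectangles of the last three kinds are \emph{skeletal}.
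The two sides of a cusp rectangle that start at its missing corner are its
\emph{cusp sides}.
\end{definition}

\begin{definition}
\label{Def:Loom}
The plane $\calL$ is a \emph{loom space} if the following hold.
\begin{enumerate}
\item
\label{Ax:Cusp}
Each cusp side of each cusp rectangle has an open subinterval, starting at the
missing corner, that lies in a rectangle.
\item
\label{Ax:Tet}
Each rectangle lies in a tetrahedron rectangle.
\end{enumerate}
A \emph{loom isomorphism} is a homeomorphism of loom spaces taking leaves to
leaves.
\end{definition}

For the rest of the paper $\calL$ is a loom space.

\subsection{Coordinates}

Functions of the following kind go back to Kaplan~\cite{Kaplan}.

\begin{lemma}
\label{Lem:Coordinates}
There is a continuous map $D \from \calL \to \RR^2$ so that, for every rectangle
$R$, we have $D(f_R(u, v)) = (g(u), h(v))$, where $g$ and $h$ are strictly
increasing and their images have length at most one.
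\end{lemma}

\begin{proof}
An arc transverse to a non-singular foliation of the plane meets each leaf at
most once~\cite{HR, Kaplan}.
So a horizontal leaf and a vertical leaf share at most one point.

Using a countable cover by rectangles, choose open horizontal arcs
$I_1, I_2, \ldots$ so that every vertical leaf meets at least one of them.
Identify $I_n$ with $(0, 2^{-n})$, with its Lebesgue measure.
Suppose that $m$ is a horizontal leaf.
Sliding along vertical leaves maps an open subset of $I_n$ continuously and
injectively to $m$.
Push the measures forward and sum over $n$.
This gives a measure $\mu$ on $m$ which has mass at most one, has no atoms, and
is positive on open arcs.
Furthermore, the measure of a horizontal arc depends only on the set of vertical
leaves that it meets.

Thus each rectangle carries a continuous function, unique up to an additive
constant, which is constant on vertical arcs and which increases by
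$\mu(\alpha)$ along each eastward arc $\alpha$.
On overlaps these functions differ by locally constant functions.
Since $\calL$ is simply connected, we may choose the constants so that they
agree.
This is the first coordinate of $D$.
Exchanging the foliations gives the second.
\end{proof}

We fix such a map $D$.
It is a local homeomorphism.
A \emph{lift} of an open set $U \subset \RR^2$ is a continuous map
$\sigma \from U \to \calL$ so that $D \circ \sigma$ is the identity.
Two lifts of a connected set that agree at a point are equal.

A \emph{box} is a product $[w, e] \times [s, n] \subset \RR^2$, where either
factor may be a point.
The \emph{sides} of a box include their endpoints.
If $R$ is a rectangle then $D$ maps it homeomorphically to the interior of a box
$\bx(R)$.
We denote the inverse by $\sigma_R$.
Conversely, the image of a lift of the non-empty interior of a box is a
rectangle.
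Uniqueness of lifts gives the following, which we often use without comment.

\begin{remark}
\label{Rem:Agree}
Suppose that the rectangles $R$ and $Q$ intersect.
Then $\sigma_R$ and $\sigma_Q$ agree on the convex set $D(R) \cap D(Q)$.
In particular, if $\bx(R) \subset \bx(Q)$ then $R \subset Q$.
\end{remark}

\subsection{Punctures}

\begin{definition}
The \emph{punctures} of a rectangle $R$ are the points of
\[
\Delta(R) = \bx(R) - D(\overline{R}) \subset \partial \bx(R).
\]
\end{definition}

\begin{lemma}
\label{Lem:Punctures}
Suppose that $R$ is a rectangle.
\begin{enumerate}
\item
\label{Itm:Extend}
If $z \in \bx(R)$ is not a puncture then $\sigma_R$ extends, as a lift, over a
neighbourhood of $z$.
\item
\label{Itm:Closure}
$D$ maps $\overline{R}$ homeomorphically to $\bx(R) - \Delta(R)$.
\item
\label{Itm:Same}
If a rectangle $Q$ intersects $R$ then $Q$ and $R$ have the same punctures in
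$\bx(Q) \cap \bx(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $z = D(p)$ with $p \in \overline{R}$.
Any rectangle $N$ containing $p$ intersects $R$.
So $\sigma_N$ extends $\sigma_R$, giving~\eqref{Itm:Extend}.
It follows that $p$ is the limit of $\sigma_R$ at $z$.
So $D$ is injective on $\overline{R}$, and near $z$ its inverse is a restriction
of $\sigma_N$.
This gives~\eqref{Itm:Closure}.

Suppose that $Q$ intersects $R$ and that $z$ also lies in $\bx(Q)$.
Approaching $z$ through $D(Q) \cap D(R)$, we find that $p$ lies in
$\overline{Q}$.
So $z$ is not a puncture of $Q$.
By symmetry we obtain~\eqref{Itm:Same}.
\end{proof}

By Lemma~\ref{Lem:Coordinates}, the map $D \circ f_R$ extends to a homeomorphism
from $[0,1]^2$ to $\bx(R)$.
By Lemma~\ref{Lem:Punctures}\eqref{Itm:Closure}, this identifies the missing
points of Definition~\ref{Def:Types} with the punctures.

We note two consequences of Lemma~\ref{Lem:Punctures}\eqref{Itm:Same}.
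First, by axiom~\eqref{Ax:Tet}, every rectangle has at most four punctures.
Second, a tetrahedron rectangle $T$ is maximal among rectangles, because any box
strictly containing $\bx(T)$ has a puncture of $T$ in its interior.

\section{The pushing lemma}
\label{Sec:Push}

\subsection{Statement and proof}

This is our only use of axiom~\eqref{Ax:Cusp}.

\begin{lemma}[Pushing lemma]
\label{Lem:Push}
Suppose that $R$ is a rectangle.
Label each side of $\bx(R)$ as \emph{fixed} or \emph{moving}.
Suppose that every puncture of $R$ lies on at least one fixed side.
Then, for some $\epsilon > 0$, there is a rectangle containing $R$ whose box is
obtained from $\bx(R)$ by pushing all moving sides outwards by $\epsilon$.
\end{lemma}

\begin{proof}
Let $U_\epsilon$ be the interior of the pushed box; so $U_0 = D(R)$.
For each $z \in \bx(R)$ we find an open square $N_z$ centred at $z$, and a lift
of $N_z \cap U_1$ that agrees with $\sigma_R$ on $N_z \cap U_0$.
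\begin{itemize}
\item
If $z$ is not a puncture, we apply
Lemma~\ref{Lem:Punctures}\eqref{Itm:Extend}.
\item
If $z$ is a puncture on no moving side, we take $N_z$ so small that
$N_z \cap U_1 = N_z \cap U_0$.
\item
Otherwise $z$ is a puncture at the corner between a fixed side and a moving
side.
Say that $z$ is the origin, the fixed side is the west, and the moving side is
the south.
As $\Delta(R)$ is finite, a small subrectangle of $R$ at this corner is a cusp
rectangle.
Axiom~\eqref{Ax:Cusp} gives a rectangle $Q$ containing an initial interval of
its south side.
So $Q$ intersects $R$, and $D(Q)$ contains
$(0, \delta) \times (-\delta, \delta)$ for some $\delta > 0$.
We take $N_z = (-\delta, \delta)^2$ and use $\sigma_Q$.
\end{itemize}
Suppose that $N_z$ intersects $N_{z'}$.
Pairwise intersecting products of intervals have a common point, so the convex
set $N_z \cap N_{z'} \cap U_1$ intersects $U_0$.
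Thus the two lifts agree on it.
Hence all of the lifts combine to give a lift of $U_1 \cap \bigcup_z N_z$.
Since $\bx(R)$ is compact, this set contains $U_\epsilon$ when $\epsilon$ is
small.
\end{proof}

\subsection{Genericity and finiteness}

Versions of the next two lemmas appear in~\cite[Sections~2 and~4]{SS}.
Our proof of the first follows theirs.
They deduce the second from the astroid lemma; we need only one more push.

\begin{lemma}
\label{Lem:Generic}
No two punctures of a rectangle lie on a common horizontal or vertical line.
\end{lemma}

\begin{proof}
Suppose that the punctures $c$ and $d$ lie on, say, a horizontal line.
Pass to a subrectangle whose box has $[c, d]$ as a side, and which is so thin
that all of its punctures lie on $[c, d]$.
Push both vertical sides outwards, and let $T$ be a tetrahedron rectangle
containing the result.
Then $c$ and $d$ are punctures of $T$, and neither is on a vertical side of
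$\bx(T)$.
So they lie on the same horizontal side, contradicting
Definition~\ref{Def:Types}.
\end{proof}

\begin{lemma}
\label{Lem:Finite}
Every rectangle $R$ lies in only finitely many tetrahedron rectangles.
\end{lemma}

\begin{proof}
Suppose that $T_1, T_2, \ldots$ are distinct tetrahedron rectangles containing
$R$.
Their boxes contain $\bx(R)$ and have sides of length at most one.
Passing to a subsequence, the boxes converge to a box $B$.
The lifts $\sigma_{T_i}$ agree on overlaps and their domains cover the interior
of $B$.
So $B = \bx(Q)$ for some rectangle $Q \supset R$.

Passing to a further subsequence, each side of $B$ is of one of two kinds.
Either all of the $\bx(T_i)$ extend strictly beyond it, and we label it moving,
or none do, and we label it fixed.
A point of $B$ lying on no fixed side is interior to $\bx(T_i)$ for large $i$.
By Lemma~\ref{Lem:Punctures}\eqref{Itm:Same}, such a point is not a puncture of
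$Q$.
So the pushing lemma applies, and gives a rectangle $Q' \supset Q$.
For all large $i$ we have $\bx(T_i) \subset \bx(Q')$, and so $T_i \subset Q'$.
Maximality now gives $T_i = Q'$ for all large $i$, a contradiction.
\end{proof}

\section{The induced triangulation}
\label{Sec:Triangulation}

\subsection{Building the triangulation}

For a non-empty finite set $A \subset \RR^2$, let $\bx(A)$ be the smallest box
containing $A$.
Suppose that $P$ is a rectangle, that $c$ is a puncture on the side $s$ of
$\bx(P)$, and that $A \subset \Delta(P)$ is non-empty.
By Lemma~\ref{Lem:Generic} there is no other puncture on $s$.
Thus
\begin{equation}
\label{Eqn:Reach}
\text{$\bx(A)$ intersects $s$ if and only if $c \in A$.}
\end{equation}

\begin{lemma}
\label{Lem:Skeletal}
A rectangle $P$ is skeletal if and only if every side of $\bx(P)$ contains a
puncture; that is, $\bx(P) = \bx(\Delta(P))$.
In this case $Q \mapsto \Delta(Q)$ is a bijection from the skeletal rectangles
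$Q \subset P$ to the subsets of $\Delta(P)$ with at least two elements.
\end{lemma}

\begin{proof}
Skeletal rectangles have a puncture on every side, by definition.
Conversely, suppose that every side contains a puncture.
By Lemma~\ref{Lem:Generic}, each contains exactly one.
So $P$ is an edge, face, or tetrahedron rectangle as two, one, or none of its
punctures are corners.

Suppose that $A \subset \Delta(P)$ has at least two elements.
By Lemma~\ref{Lem:Generic} the box $\bx(A)$ has non-empty interior.
The rectangle $Q = \sigma_P(\interior \bx(A))$ has
$\Delta(Q) = \Delta(P) \cap \bx(A)$, which equals $A$ by~\eqref{Eqn:Reach}.
By the first paragraph $Q$ is skeletal, and it is the only skeletal rectangle in
$P$ with these punctures.
\end{proof}

\begin{definition}
\label{Def:Induced}
For each skeletal rectangle $P$, take a simplex $\cell(P)$ with vertices
labelled by $\Delta(P)$.
Whenever $Q \subset P$ are skeletal, glue $\cell(Q)$ affinely to the subsimplex
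of $\cell(P)$ spanned by $\Delta(Q)$, respecting labels.
The result is the \emph{induced triangulation} $\veer(\calL)$.
Its \emph{realisation} $|\veer(\calL)|$ is the quotient space with the vertices
deleted.
\end{definition}

By Lemma~\ref{Lem:Skeletal}, each point of $|\veer(\calL)|$ is represented by
exactly one interior point of exactly one simplex $\cell(P)$.

\begin{remark}
\label{Rem:Cusps}
Since punctures are the same as missing points, $\veer(\calL)$ does not depend
on $D$ or on the orientations.
In~\cite[Section~5]{SS} the vertex at a missing point of $P$ is instead labelled
by a \emph{cusp}: the equivalence class of a small cusp rectangle in $P$ at that
point.
These labels are also preserved by inclusions, so the two definitions give the
same gluings.
\end{remark}

\subsection{The veering structure}

This subsection is not needed for the proof of Theorem~\ref{Thm:Main}.
We recall the terminology of~\cite{HRST, SS}.
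An \emph{ideal triangulation} is a collection of tetrahedra, with faces glued in
distinct pairs, so that each edge has finite degree and is not identified with
itself in reverse.
A \emph{taut structure} gives angle $\pi$ to one pair of opposite edges in each
tetrahedron, and angle zero to the others, with total angle $2\pi$ about each
edge.
A \emph{veering structure} consists, in addition, of an orientation and a
red-blue colouring of the edges so that, going anticlockwise about any vertex of
any tetrahedron (seen from outside), the $\pi$-edge is followed by a blue edge
and then a red edge.
A taut triangulation is \emph{locally veering} if the abstract ring of
tetrahedra about each edge admits a veering structure.
A veering structure on the whole triangulation pulls back to one on each ring.

\begin{lemma}
\label{Lem:Two}
Suppose that $P$ is an edge or face rectangle.
Among the tetrahedron rectangles containing $P$, exactly one, $P^v$, has a box
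of the same width as $\bx(P)$.
Exactly one, $P^h$, has a box of the same height.
These two are distinct.
\end{lemma}

\begin{proof}
Push those horizontal sides of $\bx(P)$ that have no puncture in their
interiors.
After this, each vertical side has a puncture in its interior.
So any tetrahedron rectangle containing the result has the same width as $P$.
If two tetrahedron rectangles contain $P$ and have this width, then their union
is a rectangle; by maximality they are equal.
The same argument gives $P^h$.
If $P^v = P^h$ then both equal $P$, which is not a tetrahedron rectangle.
\end{proof}

\begin{proposition}
\label{Prop:Functor}
For every loom space $\calL$, the complex $\veer(\calL)$ is a locally veering
ideal triangulation.
The assignment $\calL \mapsto \veer(\calL)$ is functorial.
\end{proposition}

\begin{proof}
We use $E$, $F$, and $T$ for edge, face, and tetrahedron rectangles.

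\emph{Faces.}
If $F \subset T$ then $\bx(F)$ reaches three sides of $\bx(T)$, so the two boxes
have the same width or the same height.
Thus $\cell(F)$ lies in exactly two tetrahedra, $\cell(F^v)$ and $\cell(F^h)$.

\emph{Edges.}
By Lemma~\ref{Lem:Finite}, only finitely many $T$ contain a given $E$.
Suppose that such a $T$ is wider than $E$.
Then its west or its east puncture is not in $\Delta(E)$.
The other three punctures give a face rectangle $F \supset E$ which is narrower
than $T$.
Crossing $\cell(F)$ takes us to the narrower tetrahedron rectangle $F^v$.
Repeating this, we arrive at $E^v$.
So the tetrahedra about $\cell(E)$ form a single finite cycle, and the edge
gluings follow from the face gluings.
No edge is reversed, since gluings respect labels.
Thus $\veer(\calL)$ is an ideal triangulation.

\emph{Angles.}
In $\cell(T)$, give angle $\pi$ to the two edges that join punctures on opposite
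sides of $\bx(T)$.
Then $\cell(E)$ has angle $\pi$ in $\cell(E^v)$ and $\cell(E^h)$, and in no
other tetrahedron.
So this is a taut structure.

\emph{Orientation.}
Orient $\cell(T)$ by listing its punctures in the order south, east, north,
west.
The corner puncture of $F$ lies on a vertical side of $\bx(F^v)$ and on a
horizontal side of $\bx(F^h)$.
The other two punctures of $F$ have the same positions in both lists.
So the lists differ by exchanging the corner puncture with the vertex not in
$\cell(F)$.
Thus the two tetrahedra induce opposite orientations on $\cell(F)$, as required.

\emph{Colours.}
Colour $\cell(E)$ red or blue as the segment between its punctures has positive
or negative slope.
In every tetrahedron the edges from south to east and from north to west are
red, and the other two edges of angle zero are blue.
The double transpositions of the vertices preserve the orientation and each pair
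of opposite edges, and they take any vertex to any other.
So the cyclic order of the $\pi$-edge, the blue edge, and the red edge is the
same at every vertex of every tetrahedron.
After reversing the global orientation if necessary, we have a veering
structure.

\emph{Isomorphisms.}
A loom isomorphism $f$ takes crossing leaves to crossing leaves.
So it preserves or exchanges the foliations locally, and thus globally.
Hence it preserves rectangles, their missing points, their inclusions, and their
pairs of opposite sides.
These determine $\veer(\calL)$ and its angles.
So $\cell(P) \mapsto \cell(f(P))$ is an isomorphism of taut triangulations.
This formula respects identities and compositions.
\end{proof}

\section{Inflation}
\label{Sec:Inflation}

We regard the box $[w, e] \times [s, n]$ as the vector $(w, e, s, n) \in \RR^4$.
This allows us to form affine combinations of boxes.

\subsection{Pinned rectangles}

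\begin{definition}
A rectangle $R$ is \emph{pinned} if it has a puncture.
Its \emph{core} $\core(R)$ is the box $\bx(\Delta(R))$ if $R$ is pinned, and is
the midpoint of $\bx(R)$ if not.
For $t \geq 1$, an \emph{inflation} of $R$ \emph{by the factor $t$} is a
rectangle $R_t \supset R$ with
\[
\bx(R_t) = (1 - t)\,\core(R) + t\,\bx(R).
\]
\end{definition}

\begin{lemma}
\label{Lem:Inflate}
Suppose that $R$ is not skeletal.
Then there is exactly one factor $\tau > 1$ for which $R_\tau$ exists and
$\Delta(R_\tau) \supsetneq \Delta(R)$.
\end{lemma}

\begin{proof}
Label a side of $\bx(R)$ as fixed if it contains a puncture, and as moving if
not.
The fixed sides are exactly those that touch the core.
So, as $t$ increases, the fixed sides stay on their lines, while the moving
sides travel outwards at constant positive speeds.
By Lemma~\ref{Lem:Skeletal} there is at least one moving side.

By Remark~\ref{Rem:Agree}, the inflations $R_t$ are unique and nested.
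The factors for which they exist form an interval.
This is bounded, by Lemma~\ref{Lem:Coordinates}.
It contains its supremum $\tau$, because an increasing union of lifts is a lift.
If $\Delta(R_\tau) = \Delta(R)$, then the pushing lemma applies to $R_\tau$ and
yields an inflation by a larger factor.
So $R_\tau$ has a new puncture; in particular $\tau > 1$.

Conversely, suppose that $R_t$ has a new puncture $c$.
By Lemma~\ref{Lem:Generic}, it lies on no fixed side.
So $c$ would be interior to the box of any larger inflation, contradicting
Lemma~\ref{Lem:Punctures}\eqref{Itm:Same}.
Thus $t = \tau$.
\end{proof}

The \emph{centre} of $R$ is the image under $\sigma_R$ of the midpoint of
$\bx(R)$.
The \emph{aspect ratio} of $R$ is the height of $\bx(R)$ divided by its width.

\begin{corollary}
\label{Cor:Centre}
For each $(p, a) \in \calL \times (0, \infty)$ there is exactly one pinned
rectangle $R(p, a)$ with centre $p$ and aspect ratio $a$.
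It contains every rectangle with this centre and aspect ratio.
\end{corollary}

\begin{proof}
Such rectangles exist, as $D$ is a local homeomorphism.
Any two of them are nested, with the box of the smaller inside the interior of
the box of the larger.
So the smaller is never pinned.
Applying Lemma~\ref{Lem:Inflate} to one that is not pinned gives one that is.
\end{proof}

\subsection{Averaging boxes}

Suppose that $P$ is skeletal.
For a non-empty subset $A \subset \Delta(P)$, let $b_A \in \cell(P)$ be the
barycentre of the subsimplex spanned by $A$.
Barycentric subdivision writes each $\xi \in \cell(P)$ uniquely as
\[
\xi = \sum_{i = 0}^k \lambda_i \, b_{A_i},
\qquad
A_0 \subsetneq A_1 \subsetneq \cdots \subsetneq A_k,
\qquad
\lambda_i > 0,
\qquad
\sum_{i = 0}^k \lambda_i = 1.
\]
We call $(A_i)$ the \emph{chain} of $\xi$.
The point $\xi$ is interior to $\cell(P)$ exactly when $A_k = \Delta(P)$.
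We define
\[
\beta(\xi) = \sum_{i = 0}^k \lambda_i \, \bx(A_i).
\]
This is a box inside $\bx(P)$.
The map $\beta$ is affine on each simplex of the subdivision, and so is
continuous on $\cell(P)$.
If $\xi$ is not a vertex then $A_k$ has at least two elements.
So $\beta(\xi)$ has non-empty interior, by Lemma~\ref{Lem:Generic}, and we
obtain a rectangle
\[
\rho(\xi) = \sigma_P(\interior \beta(\xi)) \subset P.
\]
If $Q \subset P$ then $\sigma_Q$ is a restriction of $\sigma_P$.
Thus $\rho$ is well defined on $|\veer(\calL)|$.

\begin{lemma}
\label{Lem:Chain}
We have $\Delta(\rho(\xi)) = A_0$.
Furthermore, $\rho(\xi)$ is skeletal if and only if $k = 0$.
\end{lemma}

\begin{proof}
The punctures of $\rho(\xi)$ are those of $P$ that lie in $\beta(\xi)$.
Every $\bx(A_i)$ contains $A_0$, so $\beta(\xi)$ does as well.
Suppose that $c \in \Delta(P) - A_0$ lies on the side $s$ of $\bx(P)$.
By~\eqref{Eqn:Reach}, the box $\bx(A_0)$ is disjoint from $s$.
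Since $\lambda_0 > 0$, so is $\beta(\xi)$.
This proves the first statement.

By~\eqref{Eqn:Reach} the boxes $\bx(A_i)$ are strictly increasing.
So $\beta(\xi) = \bx(A_0)$ if and only if $k = 0$.
Now apply Lemma~\ref{Lem:Skeletal}.
\end{proof}

\begin{proposition}
\label{Prop:Bijection}
The map $\rho$ is a bijection from $|\veer(\calL)|$ to the set of pinned
rectangles.
\end{proposition}

\begin{proof}
Suppose that $R$ is pinned, and set $A = \Delta(R)$.
We show that $R$ has exactly one preimage, by downward induction on the size of
$A$.
Recall that this is at most four.

Suppose that $R$ is skeletal.
Then the barycentre of $\cell(R)$ is a preimage.
By Lemma~\ref{Lem:Chain}, any preimage is the point $b_A$ of some $\cell(P)$
with $P \supset R$.
This is glued to the barycentre of $\cell(R)$.

Suppose instead that $R$ is not skeletal.
Let $R_\tau$ be the inflation given by Lemma~\ref{Lem:Inflate}.
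By induction it has a unique preimage $\eta$, lying in the interior of
$\cell(P)$, say.
So $R \subset R_\tau \subset P$, and the chain of $\eta$ starts with
$\Delta(R_\tau) \supsetneq A$.
Set
\[
\xi = \Bigl(1 - \frac{1}{\tau}\Bigr) b_A + \frac{1}{\tau}\,\eta \in \cell(P).
\]
The chain of $\xi$ is $A$ followed by the chain of $\eta$.
Thus
\[
\beta(\xi) = \Bigl(1 - \frac{1}{\tau}\Bigr) \bx(A)
+ \frac{1}{\tau}\,\bx(R_\tau) = \bx(R),
\]
and so $\rho(\xi) = R$.

Now suppose that $\xi'$ is any preimage of $R$, lying in the interior of
$\cell(P')$.
By Lemma~\ref{Lem:Chain}, its chain starts with $A$ and has more than one term.
Splitting off the first term, we write
\[
\xi' = \Bigl(1 - \frac{1}{t}\Bigr) b_A + \frac{1}{t}\,\eta',
\]
where $t > 1$ and where $\eta'$, an interior point of $\cell(P')$, has the
remaining terms as its chain.
Applying $\beta$, we find that $\rho(\eta')$ is the inflation of $R$ by the
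factor $t$.
By Lemma~\ref{Lem:Chain} it has more punctures than $R$.
So $t = \tau$, by Lemma~\ref{Lem:Inflate}.
Therefore $\eta' = \eta$, and so $P' = P$ and $\xi' = \xi$.
\end{proof}

\subsection{Three-space}

\begin{theorem}
\label{Thm:Main}
For every loom space $\calL$, the realisation $|\veer(\calL)|$ is homeomorphic
to $\calL \times (0, \infty)$, and hence to $\RR^3$.
\end{theorem}

\begin{proof}
Define $\Phi \from |\veer(\calL)| \to \calL \times (0, \infty)$ by
\[
\Phi(\xi) = \bigl(\text{centre of $\rho(\xi)$},\
\text{aspect ratio of $\rho(\xi)$}\bigr).
\]
By Proposition~\ref{Prop:Bijection} and Corollary~\ref{Cor:Centre}, this is a
bijection.
It is continuous on each $\cell(P)$ minus its vertices, because $\beta$ and
$\sigma_P$ are continuous.
So $\Phi$ is continuous.

It remains to show that $\Phi^{-1}$ is continuous at a given point $(p, a)$.
Choose a rectangle $Q$ with centre $p$ whose box lies in the interior of the box
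of $R(p, a)$.
For all $(p', a')$ close to $(p, a)$, some subrectangle of $R(p, a)$ has centre
$p'$, has aspect ratio $a'$, and contains $Q$.
By Corollary~\ref{Cor:Centre} we then have $R(p', a') \supset Q$.
Thus, setting
\[
K = \{ \xi \in |\veer(\calL)| : \rho(\xi) \supset Q \},
\]
we find that $\Phi(K)$ is a neighbourhood of $(p, a)$.

By axiom~\eqref{Ax:Tet}, every simplex of $\veer(\calL)$ lies in a tetrahedron.
So $K$ is the union, over the tetrahedron rectangles $T \supset Q$, of the
images of the sets
\[
\{ \xi \in \cell(T) : \beta(\xi) \supset \bx(Q) \}.
\]
Each of these is closed in the compact simplex $\cell(T)$ and contains no
vertex.
By Lemma~\ref{Lem:Finite} there are only finitely many of them.
So $K$ is compact.
Hence $\Phi$ restricts to a homeomorphism from $K$ to $\Phi(K)$, and
$\Phi^{-1}$ is continuous at $(p, a)$.
\end{proof}

\end{document}
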